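\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of a Charge-Transfer Gap and a Bound on Superconducting Order\\
in the Three-Band Hubbard Model in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment on the work of Kuroki and Aoki \cite{Kuroki}, Endres, Hanke,
Evertz and Assaad \cite{Endres} applied two tests to the three-band
description of the CuO$_2$ plane. The undoped model should have a
charge-transfer gap, and off-diagonal long-range order (ODLRO) should appear
in the vertex part of the pair-field correlations. They read the gap off
finite-temperature quantum Monte Carlo data for $4\times4$ cells. Later
ground-state simulations reach $12\times12$ cells within the constrained-path
approximation \cite{Vitali}. Grover \cite{Grover} has recently proved a charge
gap for the one-band model at strong repulsion. His theorem assumes the same
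on-site terms at every site, and we know of no proof for the three-band model.
Here we give one, valid at intermediate coupling and uniformly in the lattice
size. We then use the gap to bound ODLRO in the doped system.

We work with holes on a torus of $V=L^2$ cells, $L\ge3$, and take
\begin{equation}
H=U_d\sum_x n_{x\uparrow}n_{x\downarrow}
 +\sum_{ij\sigma}h_{ij}\,p^\dagger_{i\sigma}p_{j\sigma}+\sum_xT_x ,
\qquad
T_x=2t\sum_\sigma\bigl(P^\dagger_{x\sigma}d_{x\sigma}
 +d^\dagger_{x\sigma}P_{x\sigma}\bigr).
\end{equation}
Here $x$ labels Cu sites, $i,j$ label O sites, and
$n_{x\sigma}=d^\dagger_{x\sigma}d_{x\sigma}$. The operator $P_{x\sigma}$ is
half the sum of the four $p_{i\sigma}$ around $x$ \cite{ZR}. We have
$h_{ii}=\Delta$, and $h_{ij}=-t'$ for neighbouring O sites, with
$t=|t_{pd}|>0$ and $t'=|t_{pp}|$. For even $L$ this is the usual model, with
the cuprate sign of $t_{pp}$, after a staggered change of orbital signs.
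Let $E(N)$ be the lowest energy with $N$ holes, and put
\begin{equation}
\mu_+=\min_{k>0}\frac{E(V+k)-E(V)}{k},\qquad
\mu_-=\max_{k>0}\frac{E(V)-E(V-k)}{k},\qquad
\Delta_{ct}=\mu_+-\mu_- .
\end{equation}
When positive, $\Delta_{ct}$ is the width of the zero-temperature plateau
$\langle n\rangle(\mu)=1$. It is a lower bound on $E(V+1)+E(V-1)-2E(V)$.
We show that:

\medskip
i) The half-filled model {\it has a charge-transfer gap, uniformly in $L$,
whenever an explicit $2\times2$ matrix has norm less than one}.
For a chemical potential $\mu$, set
\[
b=\Delta-4t'-\mu,\qquad b'=b+2t',\qquad w=\sqrt{t^2+2t'^2}.
\]
Assume $b>t$, so that $b'>w$, and let $\delta$ be the positive root of
\begin{equation}\label{delta}
\delta\Bigl[\delta+\Delta-2t'+\frac{b'w^2}{b'^2-w^2}\Bigr]
 =4t^2\Bigl(1-\frac{w^2}{b'^2}\Bigr).
\end{equation}
Assume also that $a=\mu+\delta$ and $c=U_d-\mu+\delta$ are positive.
Let $\Lambda(\mu)$ be the larger eigenvalue of
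\begin{equation}\label{matrix}
\begin{pmatrix}\alpha m_0&\sqrt{\alpha\alpha'}\,m_1\\
\sqrt{\alpha\alpha'}\,m_1&\alpha' m_2\end{pmatrix},\qquad
m_j=\frac2c+\frac1{a+jb'},\qquad
\alpha'=\frac{4t^2}{b'},\qquad \alpha=\frac{8t^2}{b}-\alpha' .
\end{equation}
Then, for every $L\ge3$,
\begin{equation}\label{main}
\Lambda(\mu)<1\quad\Longrightarrow\quad \mu_-<\mu<\mu_+ .
\end{equation}
Two values $\mu_1<\mu_2$ that pass this test give $\Delta_{ct}>\mu_2-\mu_1$.
Table~I lists examples. At $t'=0$ and $\Delta=4t$, the values used for the
insulator in Ref.~\cite{Endres}, the gap exceeds $1.3t$ for large $U_d$.
At $t'=0$, $U_d=9t$ and $\Delta=6t$ it exceeds $1.7t$.

The proof has four steps. Steps (b) and (c) adapt Grover's idea of following
one charged loop in imaginary time and bounding everything else by H\"older's
inequality \cite{Grover}. A related winding argument for bosons is due to
Aizenman {\it et al.} \cite{ALSSY}. We add three ingredients. The oxygen band
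is integrated out exactly, as in the hybridization expansion \cite{Werner}.
A loop is made to pay the covalent binding energy $\delta$ of each Cu site it
occupies. Finally, most immediate returns to the same Cu site are excluded.
Without the last two ingredients, the case $U_d=\infty$, $t'=0$ would require
$\Delta>4\sqrt2\,t\approx5.7t$. With them, $\Delta=3.75t$ is covered.

Throughout the proof we write
\[
K=H-\mu(N-V)=\sum_x(k_x+T_x)
 +\sum_{ij\sigma}(h-\mu)_{ij}\,p^\dagger_{i\sigma}p_{j\sigma},
\]
where $k_x$ equals $\mu$, $0$ or $U_d-\mu$ when site $x$ holds $0$, $1$ or $2$
holes.

\smallskip
(a) {\it Binding energy.} For a set $X$ of Cu sites, let $K_X$ be $K$ with
$k_x$ and $T_x$ omitted for all $x\in X$. Let $E_X$ be its lowest eigenvalue on
Fock space. We claim that
\begin{equation}\label{cavity}
E_X\ge E_\emptyset+\delta\,|X| .
\end{equation}
Take $x\notin X$ and put $\tilde K=K_{X\cup\{x\}}-E_{X\cup\{x\}}\ge0$.
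Choose a normalized $\psi$ with $\tilde K\psi=0$ in which site $x$ is empty.
Write $P=P_{x\uparrow}$ and $u=\|P\psi\|$. We have
\[
[P,\tilde K]=b'P+W ,
\]
where $W$ is a linear combination of annihilation operators. It contains
$d_{y\uparrow}$ with coefficient $t/2$ for each neighbour $y\notin X$ of $x$.
It also contains $p_{i\uparrow}$ with coefficient $-t'/2$ for each of the eight
outer O sites adjacent to those in $P$. Thus $\|W\|\le w$ and
$\{W,P^\dagger\}=0$.

Acting on $\psi$ gives $(\tilde K+b')P\psi=-W\psi$. Therefore $u\le w/b'<1$ and
$\langle P^\dagger\tilde KP\rangle_\psi\le wu-b'u^2$.
The expectation of $\{[P,\tilde K],P^\dagger\}=b'$ now yields
\[
\langle P\tilde KP^\dagger\rangle_\psi
 =b'+\langle P^\dagger\tilde KP\rangle_\psi\le b'(1-u^2)+wu .
\]
Consider the orthonormal vectors $d^\dagger_{x\uparrow}\psi$ and
$(1-u^2)^{-1/2}P^\dagger\psi$. On their span, the quadratic form of
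$K_X-E_{X\cup\{x\}}=\tilde K+k_x+T_x$ is bounded above by
\[
\begin{pmatrix}0&2t\sqrt{1-u^2}\\[2pt]
2t\sqrt{1-u^2}&\ \Delta-2t'+wu/(1-u^2)\end{pmatrix}.
\]
The lower eigenvalue of this matrix increases with $u$, and by
(\ref{delta}) it equals $-\delta$ at $u=w/b'$. So
$E_X\le E_{X\cup\{x\}}-\delta$, and (\ref{cavity}) follows by induction.

\smallskip
(b) {\it Loops.} Expand $Z={\rm Tr}\,e^{-\beta K}$ in powers of the $T_x$.
Each vertex either emits a hole from a Cu site ($P^\dagger d$) or absorbs one
($d^\dagger P$). Wick's theorem for the oxygen operators pairs every emission
$(x,\tau)$ with an absorption $(y,\tau')$ of the same spin.
Since $h-\mu\ge b>0$, the Fermi factors can be expanded in geometric series.
A contraction, including the factor $(2t)^2$, is then a sum of terms
$\pm\Gamma_{yx}(s)$ over all $s>0$ with $s\equiv\tau'-\tau \pmod\beta$, where
\[
\Gamma_{yx}(s)=4t^2\langle P_y|e^{-s(h-\mu)}|P_x\rangle
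\]
and $|P_x\rangle$ is the one-particle orbital of $P_{x\sigma}$. We call each
term a {\it line} of duration $s$. We need three properties:
\begin{equation}\label{Gamma}
\Gamma_{yx}(s)\ge0,\qquad \sum_y\Gamma_{yx}(s)=8t^2e^{-bs},\qquad
\Gamma_{xx}(s)\ge4t^2e^{-b's}.
\end{equation}
The first holds because $h_{ij}\le0$ for $i\ne j$. For the second, note that
$\sum_y|P_y\rangle$ is the vector with all entries $1$. It is an eigenvector of
$h$ with eigenvalue $\Delta-4t'$, and its overlap with $|P_x\rangle$ is $2$.
The third is Jensen's inequality with $\langle P_x|h|P_x\rangle=\Delta-2t'$.

Next insert projectors on the Cu occupation numbers between the vertices.
A {\it segment} is a maximal time interval during which a given Cu site is
empty or doubly occupied. An empty segment begins with an emission and ends
with an absorption. For a doubly occupied segment the order is reversed.
Every vertex is the end of exactly one segment and one line, so segments and
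lines join into closed loops. A site that is empty or doubly occupied at all
times counts as a loop without vertices.

We traverse each segment from its absorption to its emission. A loop then runs
forward in time along lines and doubly occupied segments, and backward along
empty segments. Its winding number $q$ is given by
\begin{equation}\label{wind}
\beta q=\sum_{\rm lines}s+\sum_{\rm double}\ell-\sum_{\rm empty}\ell ,
\end{equation}
where $\ell$ is the length of a segment.

At fixed $\beta$ and $L$ the expansion converges absolutely, locally uniformly
in $\mu$. Indeed, at order $2k$ there are $k!$ pairings, the time integrals
have volume $\beta^{2k}/(2k)!$, and all other factors grow at most
exponentially in $k$. Apart from the free oxygen partition function, a diagram
depends on $\mu$ only through a factor $e^{\beta\mu q}$ for each loop.
Differentiating $\ln Z$ with respect to $\mu$ gives
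\begin{equation}\label{charge}
\langle N-V\rangle=\langle N_p\rangle_0+\int{\cal D}\gamma\;q(\gamma)\rho(\gamma).
\end{equation}
Here $\langle N_p\rangle_0\le4Ve^{-\beta b}$ is the occupation of the free
oxygen band. The integral runs over the sites, segment types and times of a
single loop $\gamma$. The weight $Z\rho(\gamma)$ is the sum of all diagrams that
contain $\gamma$, including the sum over the spins of its lines.

\smallskip
(c) {\it Weight of one loop.} With $\kappa=\beta^{-1}V\ln64$, we claim that
\begin{equation}\label{weight}
|\rho(\gamma)|\le\prod_{\rm lines}\Gamma_{yx}(s)\,e^{\kappa s}
 \prod_{\rm empty}e^{-(a-\kappa)\ell}
 \prod_{\rm double}2\,e^{-(c-\kappa)\ell}.
\end{equation}
Take the contractions belonging to $\gamma$ out of the Wick expansion. This
gives the factors $\Gamma_{yx}(s)$ and a sign. All other vertices are even
operators, so the sign depends only on the times of $\gamma$. Each vertex of
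$\gamma$ leaves a single $d$ or $d^\dagger$ behind.

The vertices of $\gamma$ cut the time circle into arcs of lengths $\theta_j$,
with $\sum_j\theta_j=\beta$. On arc $j$, the segments of $\gamma$ occupy a set
$X_j$ of sites. Let $\Pi_j$ project on the occupations they prescribe.
The remaining vertices are paired arbitrarily among themselves, and their only
constraint is to avoid $X_j$ on arc $j$. Summing over them therefore restores a
trace over the full Fock space, with the propagator
\[
\Pi_je^{-\theta_jK_j},\qquad K_j=K-\sum_{x\in X_j}T_x ,
\]
on arc $j$. Let $M_j$ be the sum over $X_j$ of $a$ for each empty site and $c$
for each doubly occupied site. By (\ref{cavity}), $K_j\ge E_\emptyset+M_j$ on
the range of $\Pi_j$. Fock space has dimension $64^V$, and
$Z\ge e^{-\beta E_\emptyset}$. Consequently
\begin{equation}\label{trace}
{\rm Tr}\,\Pi_je^{-\beta K_j}\le Z\,e^{-\beta(M_j-\kappa)}
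\qquad (X_j\ne\emptyset).
\end{equation}
For $X_j=\emptyset$ this trace equals $Z$.

To perform the spin sums, give each line of $\gamma$ an auxiliary space
$\mathbb C^2$. This space is present on the arc from the emission forward to
the absorption, whose length is at most $s$. The spin sums become part of the
trace if an emission is represented by $\sum_\sigma d_{x\sigma}\otimes|\sigma\rangle$
and an absorption by its adjoint. Between a singly occupied and an empty site
these maps have norm $1$. Between a doubly and a singly occupied site they have
norm $\sqrt2$. In both cases this follows from
$\sum_\sigma d^\dagger_{x\sigma}d_{x\sigma}=n_{x\uparrow}+n_{x\downarrow}$.

Now apply H\"older's inequality for traces. Use the operator norm for the
vertices and the Schatten norm of index $\beta/\theta_j$ for arc $j$. If $r_j$
auxiliary spaces are present on that arc, its norm is
\[
\bigl(2^{r_j}\,{\rm Tr}\,\Pi_je^{-\beta K_j}\bigr)^{\theta_j/\beta}.
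\]
Insert (\ref{trace}). The powers of $Z$ multiply to $Z$ and cancel the
normalization of $\rho$. The auxiliary spaces cost at most
$2^{s/\beta}\le e^{\kappa s}$ per line. The factor $e^{\kappa\theta_j}$ occurs
only on arcs covered by a segment. This proves (\ref{weight}). For a loop
without vertices, (\ref{weight}) follows directly from (\ref{trace}).

\smallskip
(d) {\it Sum over loops.} We first sum the right side of (\ref{weight}) with
$\kappa=0$. To each segment assign $\lambda=\ell$ if it is empty and
$\lambda=0$ if it is doubly occupied.

Suppose that a line of duration $s$ joins two distinct segments $\lambda$ and
$\lambda'$ on the same site. Unroll the time circle and let the emission occur
at time $0$. The first segment contains $0$ and its upper end is at $\lambda$.
The second contains $s>0$ and its lower end is at $s-\lambda'$. The two cannot
overlap, so $s\ge\lambda+\lambda'$. By (\ref{Gamma}), the sum over the end site
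and the duration of a line between distinct segments is thus at most
\begin{equation}
\frac{8t^2}{b}-\int_0^{\lambda+\lambda'}\Gamma_{xx}(s)\,ds
\le\alpha+\alpha'e^{-b'(\lambda+\lambda')}\equiv g(\lambda,\lambda').
\end{equation}
We ignore all other constraints.

Summing over the type and length of a segment amounts to integrating over
$\lambda$ with a measure $\nu$. This measure has mass $2/c$ at $\lambda=0$ and
density $e^{-a\lambda}$ for $\lambda>0$, so that
$\int e^{-jb'\lambda}d\nu=m_j$. As an operator on $L^2(\nu)$, $g$ is the sum of
two positive rank-one operators, built from the functions $\sqrt\alpha$ and
$\sqrt{\alpha'}e^{-b'\lambda}$. Their Gram matrix is (\ref{matrix}), so
$\|g\|=\Lambda$.

A loop with $k$ segments consists of an open chain of $k$ segments and $k-1$
lines, together with a closing line. The starting point of the chain gives a
factor $\beta V$. The chain gives at most
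$\langle1,g^{k-1}1\rangle\le m_0\Lambda^{k-1}$. The duration of the closing line
is fixed modulo $\beta$, so it gives at most $8t^2/(1-e^{-\beta b})$.
For $\Lambda<1$ the sum over $k$ is therefore at most
\begin{equation}\label{sum}
\frac{8t^2\,m_0\,\beta V}{(1-e^{-\beta b})(1-\Lambda)} .
\end{equation}

We now include $\kappa$ and the factor $q$ in (\ref{charge}). For $\eta>0$ and
$\eta\beta\ge1$ we have $|q|\le e^{-\eta\beta}e^{\eta\beta|q|}$.
Treat $q>0$ and $q<0$ separately. By (\ref{wind}), the factor
$e^{\eta\beta|q|}$ and the terms with $\kappa$ together change each of the rates
$a,b,b',c$ by at most $\eta+\kappa$. Properties (\ref{Gamma}) hold with the
changed rates. The eigenvalue $\Lambda$ is continuous in the rates, and
$\kappa\to0$ as $\beta\to\infty$ at fixed $L$. So for a small fixed $\eta$ and
all large $\beta$, (\ref{sum}) applies with an eigenvalue bounded away from $1$.
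The $2V$ loops without vertices have exponentially small weights by
(\ref{weight}). Altogether,
\[
\langle N-V\rangle=O(\beta Ve^{-\eta\beta})\to0\qquad(\beta\to\infty).
\]

The set of $\mu$ satisfying our hypotheses is open. For all but finitely many
$\mu$, the function $E(N)-\mu N$ has a unique minimizer, which is the limit of
$\langle N\rangle$. So $N=V$ is the minimizer on a dense subset of this open set.
The values of $\mu$ for which $N=V$ is a minimizer form the closed interval
$[\mu_-,\mu_+]$. The open set thus lies in the interior of that interval, which
proves (\ref{main}). $\square$

\smallskip
A simpler sufficient condition follows from
$\Lambda\le(\alpha+\alpha')m_0$ and $\delta>0$. For $0<\mu<U_d$,
\begin{equation}\label{simple}
\Lambda(\mu)\le\frac{8t^2}{\Delta-4t'-\mu}
 \Bigl(\frac1\mu+\frac2{U_d-\mu}\Bigr).
\end{equation}
Taking $\mu=U_d/2$ shows that any $U_d>0$, even $U_d\ll t$, gives a gap once
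$\Delta$ is large enough. The criterion also identifies the gap exactly in the
limit of weak hybridization. Let $G=\min(U_d,\Delta-4t')$ be the
Zaanen-Sawatzky-Allen value \cite{ZSA}. Then, for all $L\ge3$ and all $t'\ge0$,
\begin{equation}\label{zsa}
G-6t\le\Delta_{ct}\le G+16t\qquad\text{if } G\ge14t .
\end{equation}
For the lower bound, note that the right side of (\ref{simple}) is less than
$1$ at $\mu=t$ and at $\mu=G-5t$. Thus $\mu_-<t$ and $\mu_+>G-5t\ge9t$.

For the upper bound, delete one $T_x$ from $H$. This changes each $E(N)$ by at
most $\|T_x\|=4t$, and we may choose a $V$-hole ground state with a definite
occupation of $x$. If $x$ were empty, adding a hole there would give
$\mu_+\le8t$. If it were doubly occupied, removing one would give
$\mu_-\ge U_d-8t$. Both contradict the bounds just found, so $x$ is singly
occupied. Adding or removing a hole at $x$ now gives $\mu_+\le U_d+8t$ and
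$\mu_-\ge-8t$. Next delete instead the hybridization of the uniform spin-up
oxygen mode. This term has norm $2\sqrt2\,t<4t$, and the mode has energy
$\Delta-4t'$. If the mode were occupied we would have
$\mu_-\ge\Delta-4t'-8t>t$. So it is empty, and filling it gives
$\mu_+\le\Delta-4t'+8t$. This proves (\ref{zsa}).

The criterion falls short of the particular set $U_d=6t$, $\Delta=4t$, $t'=0$
simulated in Ref.~\cite{Endres}. There, for example, $\Lambda(0.5t)\approx1.6$.
It covers these values of $U_d$ and $\Delta$ once the hybridization is reduced
by a factor $1.4$ (fourth row of Table~I). Since the criterion is only
sufficient, it does not decide whether the Kuroki-Aoki set is metallic.

\medskip
ii) Whenever the undoped model has a gap, {\it the long-range part of the
pair-field correlations is at most a constant times the doping divided by the
gap}. We now work on the infinite lattice. Let $e(n)$ be the ground-state
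energy per cell at hole density $n$, a convex function. Here $\mu_\pm$ denote
its one-sided slopes at $n=1$, and we assume $\Delta_{ct}=\mu_+-\mu_->0$.
The lower bounds of i) are uniform in $L$, so they hold for this $\Delta_{ct}$.
We take $U_d$ finite.

Let $\omega$ be any translation-invariant state with density $0<n<6$ and energy
$e(n)$. Limits of translation-averaged ground states on tori are of this kind.
Let $B_{\bf r}$ be the translates of any finite-range pair field, $d$-wave or
not, made of products of two $d$ or $p$ operators. Put
\[
S(R)=\sum_{|r_x|,|r_y|<R}\omega(B^\dagger_{\bf r}B_{\bf 0}),\qquad
\Phi=\lim_{R\to\infty}\frac{S(R)}{(2R-1)^2}.
\]
The part of $S(R)$ without the vertex consists of products of two one-particle
Green functions. These are square summable in ${\bf r}$, because the
one-particle density matrix lies between $0$ and $1$. That part is therefore
bounded in $R$, and $\Phi$ measures the growth of the vertex part alone.
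The bound is
\begin{equation}\label{odlro}
\Phi\le\frac{C\,|n-1|}{8\,\Delta_{ct}},\qquad
C=\max_{\phi,\pm}\bigl\|[A_\phi,[A_\phi,f_\pm]]\bigr\| ,\qquad
A_\phi=\sum_{\bf r}\bigl(e^{i\phi}B_{\bf r}+e^{-i\phi}B^\dagger_{\bf r}\bigr),
\end{equation}
where $f_\pm$ collects the terms of $H-\mu_\pm N$ belonging to one cell.
Only finitely many terms enter the double commutator, so $C$ is finite.
It does not depend on the doping. At $n=1$, (\ref{odlro}) says that a gap
excludes ODLRO, as shown by Tasaki and Watanabe \cite{TW}, who also relate ODLRO
to the compressibility. The new content is the case $n\neq1$.

To see this, let $n\ge1$. Choose a supporting slope $\mu\ge\mu_+$ of $e$ at
$n$, and put $D=\mu-\mu_-\ge\Delta_{ct}$. Write $e[\omega']$ and $n[\omega']$
for the energy and density of a translation-invariant state $\omega'$.
Then $\omega$ minimizes $e[\,\cdot\,]-\mu n[\,\cdot\,]$. We use two standard
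facts \cite{BR,BP}. The state $\omega$ is an average
$\int\omega_\xi\,d\pi(\xi)$ of ergodic states, and the mean ergodic theorem gives
\[
\Phi=\int|\omega_\xi(B_{\bf 0})|^2\,d\pi(\xi).
\]
Since the minimized functional is affine and continuous, almost every
$\omega_\xi$ is also a minimizer.

Fix such a component and let $z=|\omega_\xi(B_{\bf 0})|$. The finite-range
operator $A_\phi$ generates the translation-invariant states
$\omega_{\xi,\theta}(O)=\omega_\xi(e^{-i\theta A_\phi}Oe^{i\theta A_\phi})$.
Because $[B_{\bf r},N]=2B_{\bf r}$,
\[
\frac{d}{d\theta}\,n[\omega_{\xi,\theta}]\Big|_{\theta=0}
 =4\,{\rm Im}\bigl(e^{i\phi}\omega_\xi(B_{\bf 0})\bigr).
\]
Choose $\phi$ so that this equals $-4z$, and define
\[
F(\theta)=e[\omega_{\xi,\theta}]-e(1)
 -\mu_-\bigl(n[\omega_{\xi,\theta}]-1\bigr).
\]
We have $F\ge0$ because $\mu_-$ is a supporting slope at $n=1$.
Minimality of $\omega_\xi$ gives $e[\omega_\xi]-\mu n[\omega_\xi]\le e(1)-\mu$,
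that is, $F(0)\le D(n[\omega_\xi]-1)$. It also makes
$e[\omega_{\xi,\theta}]-\mu n[\omega_{\xi,\theta}]$ stationary at $\theta=0$, so
$F'(0)=-4Dz$. Finally, $F''\le C$ for all $\theta$. By Taylor's theorem,
\[
0\le D\bigl(n[\omega_\xi]-1\bigr)-4Dz\theta+\tfrac12C\theta^2 .
\]
Optimizing over $\theta$ gives $z^2\le C(n[\omega_\xi]-1)/(8D)$.
Integration over $\xi$ proves (\ref{odlro}) for $n\ge1$. For $n<1$, take
$\mu\le\mu_-$ and $D=\mu_+-\mu$, use $\mu_+$ in $F$, and replace $\phi$ by
$\phi+\pi$. $\square$

Hence, throughout the region found in i), the undoped model is an insulator
without ODLRO, and any ODLRO in the doped model vanishes at least linearly as
half-filling is approached. Superconductivity at finite doping is not excluded.

\subsubsection*{Table and caption}
\begin{center}
\begin{tabular}{ccc|ccc|ccc|c}
\hline
$U_d$&$\Delta$&$t'$&$\mu_1$&$\delta$&$\Lambda$&$\mu_2$&$\delta$&$\Lambda$
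 &$\Delta_{ct}>$\\
\hline
$\infty$&4&0&0.55&0.72&0.985&1.85&0.60&0.989&1.30\\
$\infty$&3.75&0&0.85&0.72&0.997&1.20&0.69&0.993&0.35\\
9&6&0&0.40&0.57&0.984&2.10&0.54&0.976&1.70\\
8.4&5.6&0&0.65&0.59&0.991&1.45&0.58&0.995&0.80\\
6&6.5&0&0.55&0.53&0.992&1.35&0.53&0.985&0.80\\
10&7.5&0.4&0.70&0.51&0.984&2.10&0.49&0.989&1.40\\
\hline
\end{tabular}
\end{center}
\noindent Table I. Lower bounds on $\Delta_{ct}$ for all $L\ge3$, in units of
$t$, obtained by substitution in (\ref{delta}) and (\ref{matrix}).
The root $\delta$ is rounded down, which can only increase $\Lambda$.
The eigenvalue $\Lambda$ is evaluated with the listed $\delta$ and rounded up.
Since $\Lambda$ decreases with $U_d$, each row also holds for larger $U_d$.
The rows marked $\infty$ use $2/c=0$ and hold for all $U_d$ above a threshold
independent of $L$.

\begin{thebibliography}{99}
\bibitem{Kuroki} K. Kuroki and H. Aoki, Phys. Rev. Lett. {\bf 76}, 4400 (1996).
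\bibitem{Endres} H. Endres, W. Hanke, H.G. Evertz and F.F. Assaad,
arXiv:cond-mat/9609219.
\bibitem{Vitali} E. Vitali, H. Shi, A. Chiciak and S. Zhang,
Phys. Rev. B {\bf 99}, 165116 (2019).
\bibitem{Grover} T. Grover, {\it Rigorous lower bound on the Mott gap in the
Hubbard model on arbitrary graphs}, arXiv:2612.19847.
\bibitem{ZR} F.C. Zhang and T.M. Rice, Phys. Rev. B {\bf 37}, 3759 (1988).
\bibitem{ALSSY} M. Aizenman, E.H. Lieb, R. Seiringer, J.P. Solovej and
J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{Werner} P. Werner, A. Comanac, L. de' Medici, M. Troyer and
A.J. Millis, Phys. Rev. Lett. {\bf 97}, 076405 (2006).
\bibitem{ZSA} J. Zaanen, G.A. Sawatzky and J.W. Allen,
Phys. Rev. Lett. {\bf 55}, 418 (1985).
\bibitem{TW} H. Tasaki and H. Watanabe, Phys. Rev. B {\bf 104}, L180501 (2021).
\bibitem{BR} O. Bratteli and D.W. Robinson, {\it Operator Algebras and Quantum
Statistical Mechanics 1}, 2nd ed. (Springer, 1987), Sec. 4.3.
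\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, {\it Non-cooperative
Equilibria of Fermi Systems with Long Range Interactions},
Mem. Amer. Math. Soc. {\bf 224}, no. 1052 (2013).
\end{thebibliography}
\end{document}
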